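\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\us}{\chi_{\textrm{us}}}
\newcommand{\lvr}{\chi_{l\textrm{-vr}}}
\newcommand{\scol}{\operatorname{scol}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{On Vertex Rankings of Minor-Excluded Graphs:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $l$-vertex ranking colors a graph with integers so that every path of length at most $l$ has a unique vertex of highest color. Karpas, Neiman and Smorodinsky proved that $O(l\log n)$ colors suffice for $n$-vertex graphs excluding a fixed minor. Their proof rests on the path separators of Abraham and Gavoille, and hence on the graph minor structure theorem. We give a short proof that uses only shortest paths, greedy choices and the definition of a minor. It shows that $O(r^2l\log n)$ colors suffice when $K_r$ is excluded, and it finds the coloring in polynomial time.
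\end{abstract}

\section{Introduction}

In a \emph{vertex ranking} of a graph, two vertices may share a color only if the vertices of higher color separate them. This is a strong demand: an $n$-vertex planar graph may need $\Omega(\sqrt n)$ colors \cite{KMS95}. Karpas, Neiman and Smorodinsky \cite{KNS15} proposed to impose it on short paths only.

\begin{definition}
Let $G=(V,E)$ be a graph and $l\ge1$ an integer. A coloring $c:V\to\{1,\dots,m\}$ is an \emph{$l$-vertex ranking} if, whenever $u\ne v$ and $c(u)=c(v)$, each $u$--$v$ path with at most $l$ edges has a vertex of color greater than $c(u)$. The least such $m$ is the \emph{$l$-vr-number} $\lvr(G)$. For $l=2$ it is called the \emph{us-number} and written $\us(G)$.
\end{definition}

Their most general upper bound \cite[Theorem 5.5]{KNS15} states that if $G$ has $n\ge2$ vertices and excludes $H$ as a minor, then
\begin{equation}\label{eq:kns}
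\lvr(G)\le s(H)\,(l+1)\log n,
\end{equation}
where $s(H)$ depends only on $H$, and that such a ranking can be found in polynomial time. They recursively remove balanced separators made of boundedly many shortest paths. The difficulty lies in the existence of these separators, which Abraham and Gavoille \cite{AG06} derive from the structure theorem of Robertson and Seymour \cite{RS03}. This paper proves \eqref{eq:kns} from first principles.

\subsection{Related Work}

For fixed $l$, Bose, Dujmovi\'c, Javarsineh and Morin \cite{BDJM20} used product structure theorems to obtain sublogarithmic bounds for planar, bounded-genus and apex-minor-free graphs. Iacono, Micek, Morin and Reed \cite{IMMR24} studied degenerate graphs. For an arbitrary excluded minor, both papers quote the bound of \cite{KNS15}, and we know of no other proof of \eqref{eq:kns}.

Our proof borrows several ideas. Growing a clique minor around a shrinking connected set goes back to Andreae \cite{And86} and to Alon, Seymour and Thomas \cite{AST90}. We follow the version with shortest paths used by Abraham et al.\ \cite{AGGNT14} and, most closely, by van den Heuvel et al.\ \cite[Section 4]{HOQRS17}, who bound strong coloring numbers with it. Bousquet et al.\ \cite{BCEJM25} use strong coloring numbers to hit pairwise touching sets of small radius. Lemma~\ref{lem:hit} below is a direct combination of the last two arguments. Deleting vertices to make all balls light is a familiar theme in sparsity theory \cite{NO16}, and coloring geometrically shrinking levels with separate palettes appears in \cite{KNS15} for $l=2$, and in \cite{IMMR24}. Our contribution is to build the levels with Lemma~\ref{lem:halve}, which removes the need for balanced separators.

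\subsection{Our Results}

We show that every $n$-vertex graph with no $K_r$ minor has an $l$-vertex ranking with at most $2r^2(6l+1)(1+\log n)$ colors, computable in polynomial time. An $H$-minor-free graph has no $K_{|V(H)|}$ minor, so this proves \eqref{eq:kns} for all $H$ and $l$, with
\[
s(H)=24\,|V(H)|^2 .
\]
For $l=2$ we get $\us(G)=O(r^2\log n)$, improving the bound $O((r\sqrt{\log r})^3\log n)$ of \cite[Theorem 5.1]{KNS15}. For $r=5$ we recover the $O(l\log n)$ bound for planar graphs, though with a larger constant than in \cite[Theorem 4.5]{KNS15}. The proof is in Section~\ref{sec:minor} and relies on no outside result. Section~\ref{sec:be} extends the logarithmic bound, for fixed $l$, to every class of bounded expansion.

\section{Preliminaries}

Graphs are finite and simple, and logarithms are to base $2$. For $A\subseteq V$ we write $G[A]$ for the subgraph of $G=(V,E)$ induced by $A$, and $G\setminus A$ for $G[V\setminus A]$. We identify paths and components with their vertex sets. A nonempty set $A$ is \emph{connected} if $G[A]$ is, and two disjoint sets are \emph{adjacent} if an edge joins them. Thus $G$ has a $K_r$ minor exactly when it has $r$ connected sets that are pairwise disjoint and pairwise adjacent.

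\begin{definition}
A set $B\subseteq V$ is an \emph{$l$-cluster} with \emph{center} $v\in B$ if every vertex of $B$ is at distance at most $l$ from $v$ in $G[B]$.
\end{definition}

Any two vertices of an $l$-cluster are joined inside it by a path of length at most $2l$. A ball of radius $l$ in an induced subgraph of $G$ is an $l$-cluster. We also need the following standard fact.

\begin{proposition}\label{prop:path}
A shortest path $P$ of a graph has at most $2d+1$ vertices within distance $d$ of any given vertex.
\end{proposition}

\begin{proof}
Any two such vertices are at distance at most $2d$ in the graph, and therefore also along $P$.
\end{proof}

\section{Graphs Excluding a Fixed Minor}\label{sec:minor}

Throughout this section $G=(V,E)$ is a graph on $n\ge 1$ vertices with no $K_r$ minor, $l$ is a positive integer, and
\[
k=r^2(6l+1).
\]

\begin{theorem}\label{thm:main}
The graph $G$ has an $l$-vertex ranking with at most $2k(1+\log n)$ colors. Such a ranking can be computed in polynomial time.
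\end{theorem}

The idea is to assign the colors from the lowest upwards. Given a set $X$ of vertices to be colored, we find a set $Y$ of at most half its size whose removal leaves each vertex close to fewer than $2k$ vertices of $X$. Then $2k$ colors suffice for $X\setminus Y$, provided that $Y$ later receives higher colors, and we continue with $Y$. The set $Y$ need not be contained in $X$, and it need not disconnect the graph. To build it, we repeatedly spend $k$ vertices of $Y$ to dispose of $2k$ vertices of $X$.

\subsection{Hitting Clusters}

The excluded minor is used only in the next lemma.

\begin{lemma}\label{lem:hit}
For every nonempty family $\F$ of $l$-clusters there are a member $B\in\F$ and a set $S$ of at most $k$ vertices such that every member of $\F$ that meets $B$ also meets $S$.
\end{lemma}

\begin{proof}
We maintain a set $C$ and a list of sets $T_1,\dots,T_s$ such that:
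\begin{enumerate}
\item[(a)] $C,T_1,\dots,T_s$ are connected, pairwise disjoint and pairwise adjacent, and every edge leaving $C$ ends in some $T_i$;
\item[(b)] each $T_i$ is a union of at most $r$ shortest paths of $G[C_i]$, for some $C_i\supseteq C$;
\item[(c)] $C$ contains a member of $\F$.
\end{enumerate}
Initially $s=0$ and $C$ is a component of $G$ containing a member of $\F$. Since $G$ has no $K_r$ minor, (a) implies that $s+1<r$ at all times.

Pick $x\in C$, and for each $i$ take a shortest path of $G[C]$ from $x$ to a vertex with a neighbor in $T_i$. Let $T$ be the union of $\{x\}$ and these paths. If $C\setminus T$ contains a member of $\F$, replace $C$ by the component $C'$ of $G[C\setminus T]$ containing that member, discard the sets $T_i$ not adjacent to $C'$, and add $T$ to the list. The set $T$ is connected and adjacent to every $T_i$ by construction, and it is adjacent to $C'$ because $C$ is connected. An edge leaving $C'$ ends in $T$ or in a set $T_i$ that was kept. So (a)--(c) still hold, and we repeat. As $C$ keeps shrinking, we reach a stage at which $C\setminus T$ contains no member of $\F$.

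At this stage use (c) to choose $B\in\F$ with $B\subseteq C$, and let $v$ be a center of $B$. Put $Z=T\cup T_1\cup\dots\cup T_s$. Let $S$ consist of those $z\in Z$ for which there is a walk from $v$ to $z$ of length at most $3l$ with all vertices, except possibly the last, in $C$. The set $Z$ is a union of at most $r^2$ paths. Each of them is a shortest path of an induced subgraph containing $C$, so it has at most $6l+1$ vertices in $S$, by Proposition~\ref{prop:path} applied in that subgraph. Hence $|S|\le k$.

Now let $B'\in\F$ share a vertex $u$ with $B$. Walk from $v$ to $u$ inside $B$, in at most $l$ steps. Since $B'\not\subseteq C\setminus T$, we can continue from $u$ inside $B'$, for at most $2l$ steps, until we first stand on a vertex $z\notin C\setminus T$ (possibly $z=u$). All earlier vertices of the walk lie in $C$, so $z\in Z$ by (a). Thus $z\in S\cap B'$.
\end{proof}

\subsection{The $l$-vr-number}

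\begin{lemma}\label{lem:halve}
For every $X\subseteq V$ there is a set $Y\subseteq V$ with $|Y|\le|X|/2$ such that every ball of radius $l$ in $G\setminus Y$ contains fewer than $2k$ vertices of $X$.
\end{lemma}

\begin{proof}
Call an $l$-cluster \emph{heavy} if it contains at least $2k$ vertices of $X$. Start with $Y=\emptyset$. While some heavy cluster avoids $Y$, apply Lemma~\ref{lem:hit} to the family of all heavy clusters that avoid $Y$, obtain $B$ and $S$, and add $S$ to $Y$.

A cluster chosen in a later round belongs to this family and avoids $S$, so it is disjoint from $B$. The chosen clusters are therefore pairwise disjoint, and there are at most $|X|/(2k)$ rounds. Each round adds at most $k$ vertices, so $|Y|\le|X|/2$. At the end no heavy cluster avoids $Y$, and in particular no ball of radius $l$ in $G\setminus Y$ is heavy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
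Put $X_0=V$, and let $X_{i+1}$ be the set given by Lemma~\ref{lem:halve} for $X_i$. Then $|X_i|\le n/2^i$, so $X_i$ is empty for $i>\log n$. The \emph{level} of a vertex is the largest $i$ for which it belongs to $X_i$.

The vertices of level $i$ lie in $X_i\setminus X_{i+1}$. Say that two of them \emph{conflict} if their distance in $G\setminus X_{i+1}$ is at most $l$. By the choice of $X_{i+1}$, each has fewer than $2k$ conflicts. We can therefore color level $i$ greedily from the palette $\{2ki+1,\dots,2k(i+1)\}$ so that conflicting vertices get different colors. This uses at most $2k(1+\log n)$ colors in all.

Two distinct vertices of the same color have the same level $i$ and do not conflict. So every path of length at most $l$ between them contains a vertex of $X_{i+1}$. That vertex has level greater than $i$, and hence a higher color. The coloring is thus an $l$-vertex ranking.

As for the running time, the family $\F$ of heavy clusters avoiding $Y$ is never listed. The proof of Lemma~\ref{lem:hit} only needs to find a member of $\F$ inside a given set $W$, or to learn that there is none. There is one exactly when some ball of radius $l$ in $G[W\setminus Y]$ is heavy, which is decided by a breadth-first search from each vertex. The sets $T$ and $S$ are also found by breadth-first search. Finally, Lemma~\ref{lem:hit} takes at most $n$ stages, Lemma~\ref{lem:halve} takes at most $n$ rounds, and there are at most $1+\log n$ levels.
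\end{proof}

\section{Graphs of Bounded Expansion}\label{sec:be}

This section is not needed for \eqref{eq:kns}. Given a linear order on $V$, a vertex $z\le w$ is \emph{strongly $d$-reachable} from $w$ if some $w$--$z$ path of length at most $d$ has all its internal vertices greater than $w$; this includes $z=w$. The \emph{strong coloring number} $\scol_d(G)$ \cite{KY03} is the least $k$ such that, in some order, at most $k$ vertices are strongly $d$-reachable from each vertex. A class has bounded expansion if and only if $\scol_d$ is bounded on it for every $d$ \cite{Zhu09}. The following bound is therefore $O(\log n)$ for each such class and each fixed $l$.

\begin{theorem}
Every graph $G$ on $n\ge1$ vertices satisfies
\[
\lvr(G)\le 2\,\scol_{4l}(G)\,(1+\log n).
\]
\end{theorem}

\begin{proof}
By the proofs of Lemma~\ref{lem:halve} and Theorem~\ref{thm:main}, it suffices to establish the conclusion of Lemma~\ref{lem:hit} with $k=\scol_{4l}(G)$. We argue as in \cite{BCEJM25}. Fix an order attaining $k$, and choose $B\in\F$ whose least vertex $w$ is as large as possible. Let $S$ be the set of vertices strongly $4l$-reachable from $w$, so that $|S|\le k$.

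Suppose that $B'\in\F$ meets $B$. If $w\in B'$, then $B'$ meets $S$. Otherwise $B'$ has a vertex smaller than $w$, and $G[B\cup B']$ contains a path of length at most $4l$ from $w$ to it. The first vertex on this path that is smaller than $w$ belongs to $S$. It is not in $B$, so it is in $B'$.
\end{proof}

\end{document}
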